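\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Ha}{\mathcal H^2}
\newcommand{\F}{\mathcal F}
\newcommand{\bh}{\mathbf h}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\res}{\,\llcorner\,}

\begin{document}
\begin{frontmatter}

\title{Effective bending energies for embedded membranes with many small necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A membrane with spontaneous curvature can lower its bending energy by forming
closely spaced sheets joined by many small necks. The necks disappear in the
limit, but their effect on the energy does not, and for this reason the
Canham--Helfrich functional is not lower semicontinuous. It has been proposed to
replace the functional by its lower semicontinuous envelope in the class of
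boundaries of sets.

We derive an explicit density for this envelope, with no restriction on the genus
and for every convex function of the mean curvature with quadratic growth. The
density gives a lower bound at every limit of finite energy. The bound is attained
at all regular limits, a class that includes smooth surfaces with arbitrary
multiplicity. Because the surfaces are embedded, only every second layer of a
stack can be relaxed, and a sheet that borders the bulk of the relaxed phase keeps
its original energy. As an application, we find the least energy of a vesicle of
vanishing volume and negative spontaneous curvature. The number of layers in the
optimal configuration grows with the area.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The variational theory of lipid membranes goes back to Canham \cite{Canham} and
Helfrich \cite{Helfrich}. If the membrane bounds a region $\Omega\subset\R^3$ and
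the Gaussian modulus is neglected, its bending energy is
\begin{equation}\label{helf}
 \int_{\partial\Omega}(H-c)^2\,d\Ha .
\end{equation}
Here $H$ is the sum of the principal curvatures, equal to $2$ on the boundary of
the unit ball. The spontaneous curvature $c$ accounts for the difference between
the two sides of the membrane.

When $c=0$, the energy is that of Willmore, and it is lower semicontinuous under
convergence of varifolds. Gro\ss e-Brauckmann \cite[p.~550]{GB} observed that this
fails for $c\ne0$. There are periodic surfaces with $H\equiv c$ that converge to a
doubly covered plane. They have zero energy, whereas each of the two limiting
sheets has energy $c^2$ per unit area.

Existence theories for (\ref{helf}) have avoided this phenomenon by fixing the
topology or by controlling the whole second fundamental form. Choksi and Veneroni
\cite{CV} treated axisymmetric surfaces, Mondino and Scharrer \cite{MS} spheres,
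and Eichmann \cite{Eich} minimizing sequences of fixed genus. Brazda, Lussardi and
Stefanelli \cite{BLS} worked with curvature varifolds. Bellettini and Mugnai
\cite{BM} discussed the same obstacle in connection with diffuse interface
approximations.

Less is known when the genus is unbounded. Sch\"atzle \cite{S01} identified the
limits of boundaries whose mean curvature is prescribed by a Sobolev function, and
C.~Bellettini \cite{Bel} showed that an $L^q$ bound on the curvatures, $q>1$,
prevents such boundaries from forming hidden sheets. For the Willmore energy,
Sch\"atzle \cite{S09} proved lower semicontinuity under convergence of currents to
a smooth limit. Wojtowytsch \cite{W} studied Helfrich's energy without a genus
constraint. He suggested that the appropriate extension of the energy to varifolds
might be its lower semicontinuous envelope in the class of $C^2$ boundaries. To our
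knowledge, the published literature contains no formula for this envelope when
$c\neq0$.

In this work, we compute the envelope. A limit of boundaries consists of a set $E$
and a varifold $\mu$ with support $M$, multiplicity $\theta$ and mean curvature
vector $\bh$. For $c>0$ the effective energy is
\begin{equation}\label{eff}
 \int|\bh|^2\,d\mu-2c\int_{\partial^*E}\bh\cdot\nu_E\,d\Ha
 +2c^2\int_M\Theta(E,x)\,d\Ha ,
\end{equation}
where $\Theta(E,x)\in\{0,\frac12,1\}$ is the Lebesgue density of $E$. For $c<0$
one replaces $\Theta(E,x)$ by $1-\Theta(E,x)$. Thus, however many sheets meet at a
point, at most two of them feel the spontaneous curvature. We obtain the
corresponding formula for every convex integrand $\Phi(H)$ of quadratic growth. We
prove that it is a lower bound at all limits of finite energy, and that it is exact
at the regular limits defined in Section~\ref{s:form}. We do not claim equality at
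the remaining, singular, limits.

Mathematically, the upper bound is a homogenization problem in a dilute regime. We
perforate a thin layer by catenoidal necks of radius of order $\ell^2$, placed at
distance $\ell$ from each other. Their total area vanishes with $\ell$, but they
add a prescribed constant to the mean curvature of both faces of the layer. This
is analogous to the extra term of Cioranescu and Murat \cite{CM}, and our ansatz is
an elementary version of those used in doubling constructions \cite{Kap}.

The lower bound has to show that nothing better is possible. Convexity alone does
not give it, since the sheet next to the bulk would then be relaxed together with
the others. That sheet can only be pulled in one direction, so its mean curvature
satisfies a one-sided constraint in the limit. We prove this constraint by sliding
paraboloids, as in the Alexandrov--Bakelman--Pucci estimate \cite{CC}, and by using
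Menne's theorem on second order rectifiability \cite{Menne}.

\section{Background}\label{s:back}

Let $\mathcal A$ be the class of open sets $\Omega\subset\R^3$ bounded by a compact,
smooth, embedded surface, not necessarily connected. We allow $\Omega$ to be
unbounded, so that $\mathcal A$ is closed under passing to the exterior. We write
$\nu$ for the outer normal, $H=\operatorname{div}_{\partial\Omega}\nu$, and
$\mu_\Omega=\Ha\res\partial\Omega$. For a sequence $\Omega_j$ we use the notation
$\Sigma_j$, $\nu_j$, $H_j$, $\mu_j$ for the boundary, its normal, its mean
curvature and its area measure.

We say that $\Omega_j\to(\mu,E)$ if all $\Sigma_j$ lie in a fixed ball,
$\mu_j\wto\mu$ as measures, and $\chi_{\Omega_j}\to\chi_E$ in $L^1_{loc}$. Suppose
in addition that $\sup_j\int H_j^2\,d\mu_j<\infty$. We will use the following known
results.

\begin{enumerate}
\item[(B1)] The surfaces converge as varifolds, and $\mu=\theta\,\Ha\res M$, where
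$M=\operatorname{spt}\mu$ is rectifiable and $\theta$ is a positive integer a.e.
Moreover $H_j\nu_j\mu_j\wto\bh\mu$ with $\bh\in L^2(\mu)$, and the Li--Yau
inequality $16\pi\theta(x)\le\int|\bh|^2d\mu$ holds a.e.
See \cite{Allard} and \cite[Appendix A]{KS}.

\item[(B2)] There is $\ep_0>0$ with the following property. If $p$ lies on a closed
surface $\Sigma$ and $\int_{\Sigma\cap B_\sigma(p)}H^2<\ep_0$, then
$\Ha(\Sigma\cap B_\sigma(p))\ge\ep_0\sigma^2$. If $\Sigma$ is connected, then
$(\operatorname{diam}\Sigma)^2\le C\,\Ha(\Sigma)\int_\Sigma H^2$. See \cite{Simon}.

\item[(B3)] Up to a null set, $M$ is covered by countably many $C^2$ surfaces $S$.
If $n_S$ is a unit normal of $S$, then $\bh=(\operatorname{div}_Sn_S)\,n_S$ a.e.\ on
$M\cap S$. See \cite{Menne}.

\item[(B4)] The set $E$ has finite perimeter, and
$\nu_j\mu_j\wto\nu_E\,\Ha\res\partial^*E$. The function $\chi_E$ is a.e.\ constant
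on each component of $\R^3\setminus M$. At a.e.\ $x\in M$ the blow-ups of $E$
converge to $\emptyset$, to $\R^3$, or to a half-space bounded by the tangent plane
of $M$ \cite[Chapter 3]{AFP}. The multiplicity $\theta$ is odd a.e.\ on
$\partial^*E$ and even a.e.\ on $M\setminus\partial^*E$ \cite{White}.
\end{enumerate}
Here and below, ``a.e.'' on a surface refers to $\Ha$. By the last statement, a
bounded set $E$ is determined by $\mu$. For bounded sets, therefore, our
convergence amounts to varifold convergence of the boundaries within a fixed ball.

For a.e.\ $x\in M$, let $N_E(x)$ be the set of unit normals $n$ to $M$ at $x$ such
that the blow-up of $E$ contains the half-space $\{p:p\cdot n<0\}$. This set has
$2\Theta(E,x)$ elements, and it equals $\{\nu_E(x)\}$ on $\partial^*E$. The set
$N_{E^c}(x)$ is defined in the same way for the complement of $E$.

\section{Formulation of the problem}\label{s:form}

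Consider the functional and its envelope
\[
 \F[\Omega]=\int_{\partial\Omega}\Phi(H)\,d\Ha,\qquad
 \overline\F[\mu,E]=\inf\Big\{\liminf_{j\to\infty}\F[\Omega_j]:\
 \Omega_j\in\mathcal A,\ \Omega_j\to(\mu,E)\Big\}.
\]
We make the following assumptions.
\begin{enumerate}
\item The function $\Phi:\R\to\R$ is convex and of class $C^1$.
\item There is $C_0>0$ such that $C_0^{-1}t^2-C_0\le\Phi(t)\le C_0(1+t^2)$.
\end{enumerate}
They imply that $|\Phi'(t)|\le C(1+|t|)$, and that (B1)--(B4) apply whenever
$\overline\F[\mu,E]<\infty$. Define the even functions
\begin{equation}\label{Psi}
 \Psi(h)=\min_{s\in\R}\{\Phi(h+s)+\Phi(-h+s)\},\qquad
 d(h)=\Phi'(h)+\Phi'(-h).
\end{equation}
The minimum is attained at some $s\ge0$ if $d(h)\le0$, and at some $s<0$ if
$d(h)>0$. The effective density at $x\in M$ is
\begin{equation}\label{f}
 f=\begin{cases}
 \dfrac{\theta-\#N_E}{2}\,\Psi(|\bh|)+\displaystyle\sum_{n\in N_E}\Phi(\bh\cdot n)
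   &\text{if } d(|\bh|)\le0,\\[3ex]
 \dfrac{\theta-\#N_{E^c}}{2}\,\Psi(|\bh|)
   +\displaystyle\sum_{n\in N_{E^c}}\Phi(-\bh\cdot n)
   &\text{if } d(|\bh|)\ge0.
 \end{cases}
\end{equation}
If $d(h)=0$, then $\Psi(h)=\Phi(h)+\Phi(-h)$ and the two expressions agree. For
$\Phi(t)=(t-c)^2$ we have $\Psi(h)=2h^2$ and $d=-4c$, and the integral of $f$ is the
energy (\ref{eff}).

We call $(\mu,E)$ \emph{regular} if it is the limit of some sequence $\Omega_j$
with these two properties.
\begin{enumerate}
\item[(R1)] $\int H_j^2\,d\mu_j\to\int|\bh|^2d\mu<\infty$.
\item[(R2)] Almost every point of $M$ lies in an open cylinder $D\times I$, in
suitable Cartesian coordinates, in which $\Sigma_j$ consists for large $j$ of the
graphs of functions $u_j^1>\dots>u_j^m$ on $D$. These functions satisfy
$|\nabla u^i_j|\le1$ and converge in $C^1(D)\cap W^{2,2}(D)$.
\end{enumerate}

\noindent{\bf Remark.\,} A smooth closed connected surface taken with any
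multiplicity gives a regular pair, for each choice of $E$ allowed by the parity
rule in (B4). Indeed, parallel surfaces satisfy (R1) and (R2). More generally,
every immersion that is a $C^2$ limit of embeddings gives a regular pair. Its
multiplicity may vary, and its set of self-contact may be arbitrary. The sequence
in the definition is in general not optimal for $\F$.

\medskip
Our aim is the following result.

\begin{theorem}\label{t:main}
Suppose that assumptions 1 and 2 hold. If $\overline\F[\mu,E]<\infty$, then
\[
 \overline\F[\mu,E]\ge\int_Mf\,d\Ha .
\]
If $(\mu,E)$ is regular, then $\overline\F[\mu,E]=\int_Mf\,d\Ha$.
\end{theorem}

The first factor in either line of (\ref{f}) counts the thin layers that are
perforated. The sum accounts for the sheets that bound no such layer.

\section{Main Results}

We prove Theorem \ref{t:main} in three steps and then give an application. Two
reductions are used throughout. Adding a constant to $\Phi$ adds the same multiple
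of $\mu(\R^3)$ to both sides, so we assume $\Phi\ge0$. Further, replacing each set
by its exterior and $\Phi(t)$ by $\Phi(-t)$ preserves $\F$ and $\Psi$, changes the
sign of $d$, and exchanges the two lines of (\ref{f}). In arguments that are local
near a point $x$, we may therefore assume $d(|\bh(x)|)\le0$.

\subsection{Structure of the limit}\label{s:good}

Let $\Omega_j\to(\mu,E)$ with bounded energy. After passing to a subsequence,
$H_j^2\mu_j\wto\kappa$ for a finite measure $\kappa$. By (B1)--(B4) and the
differentiation of measures, a.e.\ $x\in M$ has the following properties.
\begin{itemize}
\item The measures $\mu$ and $\Ha\res M$ have a common tangent plane $T$ at $x$,
with multiplicities $\theta(x)$ and $1$. The vector $\bh(x)$ is normal to $T$, and
$x$ is a Lebesgue point of $\bh$ with respect to $\mu$ and of $f$ with respect to
$\Ha\res M$.
\item $\kappa(B_r(x))=O(r^2)$.
\item The blow-ups of $E$ converge as in (B4), and
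\begin{equation}\label{nuE}
 \frac1{\pi r^2}\int_{\partial^*E\cap B_r(x)}\nu_E\,d\Ha\to\sum_{n\in N_E(x)}n .
\end{equation}
\end{itemize}
We call such points \emph{good}. At a good point we use coordinates
$(y,z)\in\R^2\times\R$ with $x=0$ and $T=\{z=0\}$. We write $D_r$ for the disc
$|y|<r$ and set $C_r=D_r\times(-r,r)$.

\begin{lemma}\label{l:flat}
Let $0$ be a good point and $0<\eta\le\frac14$. The following holds for all small
$r$. If $p\in\overline C_r$ is the limit of a subsequence of points
$p_j\in\Sigma_j$, then $p\in M$ and $p\in\{|z|\le\eta r\}$. In particular,
$M\cap\overline C_r\subset\{|z|\le\eta r\}$. Every point of
$\overline D_r\times\{0\}$ is within distance $\eta r$ of $M$.
\end{lemma}

\begin{proof}
For small $r$ we have $\kappa(\overline B_{4r})<\ep_0$. Applying (B2) at $p_j$ and
passing to the limit gives $\mu(\overline B_\sigma(p))\ge\ep_0\sigma^2$ for
$\sigma\le r$. Hence $p\in M$. If $|z|>\eta r$ at $p$, the choice $\sigma=\eta r/2$
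contradicts the fact that $\mu(B_{4r}\cap\{|z|\ge\eta r/2\})=o(r^2)$. Every point
of $M$ is a limit of points of $\Sigma_j$, which gives the second statement. The
last one follows from the convergence of the blow-ups of $\mu$ to
$\theta(0)\Ha\res T$.
\end{proof}

\subsection{Upper bound}

\subsubsection{A perforated layer}

Let $S$ be a smooth surface with unit normal $n$ and mean curvature
$h_S=\operatorname{div}_Sn$. In this subsection only, $z$ denotes the signed
distance from $S$, and points near $S$ are written as $(y,z)$ with $y\in S$.

\begin{lemma}\label{l:neck}
Let $p\in S$, $h=h_S(p)$, $s>0$ and $\ep>0$. There is a neighborhood $U$ of $p$ in
$S$, and there are numbers $t_\ell>0$ with $t_\ell\to0$ as $\ell\to0$, such that the
following holds. For every open $V\subset U$, every choice of $z_\ell=O(t_\ell)$
and all small $\ell$, there is an open set
\[
 P_\ell\subset\{y\in V,\ |z-z_\ell|<2t_\ell\}
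\]
that coincides with the layer $\{|z-z_\ell|<t_\ell\}$ outside a compact subset of
$V$. Its boundary $T_\ell$ over $V$ is smooth and embedded, joins the two faces of
the layer, and satisfies $\Ha(T_\ell)\to2\Ha(V)$ and
\begin{equation}\label{neck}
 \limsup_{\ell\to0}\int_{T_\ell}\Phi(H)\,d\Ha
 \le\big(\Phi(h+s)+\Phi(-h+s)+\ep\big)\,\Ha(V).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\rho<\frac18$ and $0<\eta<1$, to be chosen below. The constants $C$ do not
depend on $\rho$, $\eta$, $V$ or $\ell$. Take isothermal coordinates $y$ near $p$
in which the metric of $S$ is $e^{2\omega}|dy|^2$ with $\omega(p)=0$. Choose $U$ so
that $|\omega|\le\eta$ and $|h_S-h|\le\eta$ on $U$. In the coordinates $(y,z)$ the
Euclidean metric is smooth and has the form
\[
 g=dz^2+e^{2\omega}|dy|^2+O(|z|).
\]
Consequently, if $v$ and $\nabla v$ tend to zero uniformly and $\nabla^2v$ stays
bounded, then the two faces $z=z_\ell\pm v(y)$ of the set $\{|z-z_\ell|<v\}$ have
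mean curvature
\begin{equation}\label{lin}
 H=\pm h_S-e^{-2\omega}\Delta v+o(1).
\end{equation}

1. \emph{The periodic profile.} Let $\Gamma_0$ be a $\mathbf Z^2$-periodic solution
of $\Delta\Gamma_0=2\pi(\sum_{k\in\mathbf Z^2}\delta_k-1)$. The function
$\Gamma_0-\log|y|$ is smooth and even near $0$. We choose the additive constant so
that it is $O(|y|^2)$. Cutting this difference off between $|y|=\rho$ and
$|y|=2\rho$, we obtain a periodic function $\Gamma$ such that, in the unit cell
centered at $0$,
\[
 \Gamma=\log|y|\ \text{ for }|y|\le\rho,\qquad
 |\Delta\Gamma|\le C\ \text{ for }\rho\le|y|\le2\rho,\qquad
 \Delta\Gamma=-2\pi\ \text{ for }|y|\ge2\rho .
\]
Set
\[
 \tau=\frac{s\ell^2}{2\pi},\qquad t_\ell=\tau\log\frac{2\ell}{\tau}.
\]
Let $Q$ be the union of those closed cells of the lattice $\ell\mathbf Z^2$ that
lie in $V$, the cells being centered at lattice points $p_i$. There are at most
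$C\Ha(V)\ell^{-2}$ of them. Let $\zeta$ be a cutoff function supported in the
interior of $Q$, equal to $1$ at distance at least $\ell/4$ from $\partial Q$, with
$|\nabla^k\zeta|\le C\ell^{-k}$ for $k\le2$. Define
\[
 v_0(y)=t_\ell+\tau\,\zeta(y)\,\Gamma(y/\ell).
\]
Writing $R=|y-p_i|$, we have $v_0=\tau\log(2R/\tau)$ for $R\le\rho\ell$.

2. \emph{The necks.} Let $\omega_i=\omega(p_i)$. The surface
$e^{\omega_i}R=\tau\cosh((z-z_\ell)/\tau)$ is a catenoid for the constant metric
$g_i=dz^2+e^{2\omega_i}|dy|^2$. Its two halves are $z=z_\ell\pm v_i$, where
\[
 v_i=\tau\operatorname{arccosh}(e^{\omega_i}R/\tau)
    =\tau\log(2R/\tau)+\tau\omega_i+O(\tau^3/R^2).
\]
For $R\gg\tau$ this expansion may be differentiated. Let $v=v_i$ for
$R\le\rho\ell/2$, let $v=v_0$ outside the discs $R\le\rho\ell$, and interpolate by
a radial cutoff on the annuli in between. On these annuli
\[
 |\Delta v|\le C\eta\rho^{-2}+o(1).
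\]
The function $v$ is defined outside the holes $R<e^{-\omega_i}\tau$. Since
$t_\ell/\tau\to\infty$, it lies between $0$ and $2t_\ell$, and it vanishes only on
the edges of the holes. We set $P_\ell=\{|z-z_\ell|<v\}$. Its boundary is smooth
and embedded, and it has the required form outside $Q$.

3. \emph{Estimates away from the necks.} Outside the discs $R\le\rho\ell/2$ we have
$\nabla v=O(\ell)$ and $\nabla^2v=O(1)$ for fixed $\rho$, so (\ref{lin}) applies.
Where $\zeta=1$ and $R\ge2\rho\ell$ for all $i$, we have $-\Delta v=s$, and thus
\[
 H=\pm h+s+O(\eta)+o(1).
\]
The part of $V$ where $\zeta\ne1$ has area $o(1)$, and $H$ is bounded there. The
annuli $\rho\ell/2\le R\le2\rho\ell$ have total area at most $C\rho^2\Ha(V)$. They
contribute at most $C(\rho^2+\eta^2\rho^{-2})\Ha(V)+o(1)$ to $\int(1+H^2)$.

4. \emph{Estimates on the necks.} Let $A_i$ be the second fundamental form of the
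catenoid in the metric $g_i$. Then $|A_i|\le C\tau/R^2$ and $\int|A_i|^2\le8\pi$.
Its mean curvature in $g_i$ is zero, so in the metric $g$
\[
 |H|\le C\big(|\nabla g|+|g-g_i|\,|A_i|\big)
 \le C+C(R+|z_\ell|+t_\ell)|A_i|\le C+C(|z_\ell|+t_\ell)|A_i| .
\]
The last inequality uses $R\ge\tau/C$. The area of the piece $R\le\rho\ell/2$ is
twice the area of the corresponding disc in $S$, up to an error $o(\ell^2)$. Since
$(|z_\ell|+t_\ell)^2=o(\ell^2)$, this piece contributes at most
$C\rho^2\ell^2+o(\ell^2)$ to $\int(1+H^2)$.

Summing over the cells gives $\Ha(T_\ell)\to2\Ha(V)$. It also gives (\ref{neck})
with $C(\eta+\rho^2+\eta^2\rho^{-2})$ in place of $\ep$. We choose first $\rho$ and
then $\eta$ small.
\end{proof}

\subsubsection{The recovery sequence}

\begin{theorem}\label{t:up}
If $(\mu,E)$ is regular, then $\overline\F[\mu,E]\le\int_Mf\,d\Ha$.
\end{theorem}

\begin{proof}
Let $\Omega_j$ satisfy (R1) and (R2), and fix $\ep>0$.

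1. \emph{Choice of a point.} In a cylinder as in (R2), let $u^i=\lim_ju^i_j$. The
first and second derivatives of two such functions agree a.e.\ on the set where
the functions agree. We also use the $L^2$ differentiability of Sobolev functions
\cite[Theorem 3.4.2]{Z} and the embedding $W^{2,2}\subset C^0$. It follows that at
a.e.\ good point $x$ of the cylinder, which we translate to the origin, exactly
$\theta=\theta(x)$ of the graphs pass through $x$, and they have a common Taylor
polynomial $q$ of degree two, with
\begin{equation}\label{taylor}
 r\|\nabla^2(u^i-q)\|_{L^2(D_r)}+\|\nabla(u^i-q)\|_{L^2(D_r)}
 +\|u^i-q\|_{L^\infty(D_r)}=o(r^2).
\end{equation}
The graph $S$ of $q$ has mean curvature vector $\bh(x)$ at $x$. We number these
graphs $1,\dots,\theta$ from top to bottom. For small $r$ and large $j$, the
corresponding sheets of $\Sigma_j$ are the only ones that meet
$Z_r=D_r\times(-2r,2r)$. As explained above, we may assume $d(|\bh(x)|)\le0$. Let
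$s\ge0$ be a minimizer in (\ref{Psi}) for $h=|\bh(x)|$.

The sheets divide $Z_r$ into a top region, a bottom region and $\theta-1$ thin
layers. These lie alternately inside and outside $\Omega_j$. For small $r$ and
large $j$, the top and bottom regions lie in $\Omega_j$ precisely when the
corresponding half-spaces lie in the blow-up of $E$. Hence
\[
 k=\tfrac12\big(\theta-\#N_E(x)\big)
\]
of the thin layers lie in $\Omega_j$. The sheets that bound none of these $k$
layers correspond to the elements of $N_E(x)$, and their outer normals point to
the same side as those elements.

2. \emph{Modification in $Z_r$.} Let $\delta>0$ be small. Let $\xi$ be a cutoff
function supported in $D_r$ and equal to $1$ on $D_{(1-\delta)r}$, with
$|\nabla^m\xi|\le C(\delta r)^{-m}$ for $m\le2$. Let $q^1>\dots>q^\theta$ be the
functions whose graphs are parallel to $S$ at signed distances $O(t_\ell)$. We
choose the distances so that the $k$ layers in $\Omega_j$ have width $2t_\ell$ and
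the other thin layers have width $4t_\ell$. If $s=0$, any $t_\ell\to0$ will do.
Replace $u^i_j$ by
\[
 \tilde u^i=(1-\xi)u_j^i+\xi q^i .
\]
These functions are still strictly ordered. If $s>0$, we then replace each of the
$k$ layers, over $V=S\cap(D_{(1-2\delta)r}\times\R)$, by the set $P_\ell$ of Lemma
\ref{l:neck}. This is possible for small $r$, since then $V\subset U$. The sets
$P_\ell$ meet neither each other nor the remaining sheets. We obtain a set
$\tilde\Omega\in\mathcal A$ that differs from $\Omega_j$ only inside $Z_r$.

Let $j\to\infty$ and $\ell\to0$, and then let $r\to0$ with $\delta$ fixed. By
(\ref{taylor}) and the continuity of $\nabla u^i$,
\[
 \|\nabla^2(\tilde u^i-q)\|_{L^2(D_r)}=o(r),\qquad
 \|\nabla(\tilde u^i-q)\|_{L^\infty(D_r)}=o(1).
\]
So the part of $\partial\tilde\Omega\cap Z_r$ that does not lie over $V$ has energy
at most $C\delta r^2+o(r^2)$, where $C$ depends only on $x$. By Lemma \ref{l:neck},
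the part over $V$ has energy at most
\[
 \Big(k\,\Psi(|\bh(x)|)+k\ep+\sum_{n\in N_E(x)}\Phi(\bh(x)\cdot n)+o(1)\Big)\Ha(V).
\]
The total area is $(\theta+o(1))\Ha(S\cap Z_r)$. Now choose $\delta$ small, and
recall that $x$ is a Lebesgue point of $f$. We conclude that for all small $r$, and
then for all large $j$ and small $\ell$,
\begin{equation}\label{local}
 \int_{Z_r}\Phi(H)\,d\mu_{\tilde\Omega}\le\int_{M\cap Z_r}f\,d\Ha+2\ep\mu(Z_r),
 \qquad|\mu_{\tilde\Omega}(Z_r)-\mu(Z_r)|\le\ep\mu(Z_r).
\end{equation}

3. \emph{Covering.} We have $\Ha(M\cap Z_r)\ge\pi r^2$. By Vitali's theorem there
are finitely many such cylinders, with disjoint closures and diameters less than
$\ep$, whose union $Z$ satisfies
\[
 \int_{M\setminus Z}(1+|\bh|^2)\,d\mu<\ep .
\]
On each cylinder, $\int(1+H_j^2)\,d\mu_j\to\int(1+|\bh|^2)\,d\mu$ by (R2). Together
with (R1), this gives $\int_{\R^3\setminus Z}(1+H_j^2)\,d\mu_j<\ep$ for large $j$.

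Take $j$ large and $\ell$ small, and make the modification in every cylinder. By
(\ref{local}), the resulting set $\Omega^\ep$ satisfies
\[
 \F[\Omega^\ep]\le\int_Mf\,d\Ha+C\ep .
\]
The cylinders have total volume $O(\ep)$. Each has diameter less than $\ep$ and
carries the correct area up to a relative error $\ep$. Therefore
$\Omega^\ep\to(\mu,E)$ as $\ep\to0$.
\end{proof}

\subsection{Lower bound}

We return to an arbitrary sequence as in Section \ref{s:good}. Its surfaces need
not be graphs in any fixed cylinder, so the sheet next to the bulk has to be
defined indirectly. We define it as a set of contact points with paraboloids.

\subsubsection{Contact sets}

Let $0$ be a good point with $e_3\in N_E(0)$. Let $q(y)$ be a quadratic form, let
$a>0$ and $0<\delta\le\frac14$, and put
\[
 \phi_\xi(y,z)=z-q(y)+\frac a2|y-\xi|^2,\qquad
 h_q=-\Delta q,\qquad \sigma=(|\nabla^2q|+a)\,r .
\]
Consider the conditions
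\begin{equation}\label{hyp}
 \inf_{M\cap\overline C_r}(z-q)\ge-\frac{\delta^2ar^2}{8},\qquad
 \inf_{M\cap C_r}\phi_\xi\le\frac{\delta^2ar^2}{8}\quad
 \text{for all }\xi\in\overline D_{(1-2\delta)r}.
\end{equation}
Let $K_j$ be the compact set of all points at which some $\phi_\xi$, with
$\xi\in\overline D_{(1-2\delta)r}$, attains its minimum over
$\Sigma_j\cap\overline C_r$. Let $K_j'$ be its projection to the $y$-plane.

\begin{lemma}\label{l:abp}
There are absolute constants $\sigma_0>0$ and $C$, and there is $r_0>0$ depending
only on the point, with the following property. Suppose that $r<r_0$, that
$\sigma\le\sigma_0$, and that (\ref{hyp}) holds. Then for large $j$ the set $K_j$
lies in $\overline D_{(1-\delta)r}\times[-r/2,r/2]$, it projects injectively onto
$K_j'$, and $|\nu_j-e_3|\le\sigma$ on $K_j$. Moreover,
\begin{equation}\label{abp}
 \pi(1-2\delta)^2r^2\le\int_{K'_j}\Big(1+\frac{w}{2a}\Big)^2dy
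\end{equation}
for a function $w$ that satisfies
\begin{equation}\label{w}
 |w-(h_q-H_j)|\le C\sigma^2\big(|H_j|+a+|\nabla^2q|\big).
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{l:flat}, the fact that every point of $M$ is a limit of points of
$\Sigma_j$, and compactness in $\xi$. They show that for large $j$ we have
$\Sigma_j\cap\overline C_r\subset\{|z|<r/2\}$, and that (\ref{hyp}) holds for
$\Sigma_j$ with $8$ replaced by $5$. At a minimum point of $\phi_\xi$, therefore,
$\frac a2|y-\xi|^2\le\frac25\delta^2ar^2$. Thus $|y-\xi|<\delta r$, and the point
lies in the interior of the cylinder. Near it, $\Sigma_j$ is the graph of a
function $u$, and at the point itself
\begin{equation}\label{contact}
 \xi=y+a^{-1}\nabla(u-q),\qquad I+a^{-1}\nabla^2(u-q)\ge0,\qquad
 |\nabla u|\le\sigma .
\end{equation}

Each point of $K_j$ is the lowest point of $\Sigma_j\cap\overline C_r$ on its
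vertical line, which proves injectivity. The connected set $D_r\times(-r,-r/2)$
meets neither $M$ nor $\Sigma_j$. Since $e_3\in N_E(0)$, it lies in $E$ up to a null
set for small $r$, and hence it lies in $\Omega_j$ for large $j$. The vertical
segment below a contact point then lies in $\Omega_j$ as well. So $\nu_j$ is the
upward normal, and $|\nu_j-e_3|\le|\nabla u|\le\sigma$.

The first formula in (\ref{contact}) defines a smooth map near $K_j$ in $\Sigma_j$,
and the image of $K_j$ covers $\overline D_{(1-2\delta)r}$. In the coordinates $y$,
its differential is the nonnegative matrix in (\ref{contact}). The area formula and
the inequality $\det\le(\operatorname{tr}/2)^2$ give (\ref{abp}) with
$w=\Delta(u-q)$.

Finally, the norm of a nonnegative matrix is bounded by its trace, so
$|\nabla^2u|\le C(|w|+a+|\nabla^2q|)$ on $K_j$. The formula for the mean curvature
of a graph gives
\[
 |w-(h_q-H_j)|=|\Delta u+H_j|\le C\sigma^2|\nabla^2u| .
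\]
If $\sigma_0$ is small, the term $C\sigma^2|w|$ can be absorbed, and (\ref{w})
follows.
\end{proof}

To use this lemma with the correct $q$, we need second order control of all of $M$
from one side. We obtain it from a first application of the lemma with $q=0$. For
mean curvature in $L^p$ with $p>2$, the existence of the touching balls below is a
theorem of Sch\"atzle \cite{S04}.

\begin{lemma}\label{l:touch}
For a.e.\ $x\in M$ and every $n\in N_E(x)$, the following holds in coordinates with
$x=0$ and $e_3=n$. There is a quadratic form $q$ with $h_q=\bh(x)\cdot n$ such
that, for all fixed $a$ and $\delta$, the conditions (\ref{hyp}) hold when $r$ is
small.
\end{lemma}

\begin{proof}
By (B3), it is enough to consider a $C^2$ surface $S$ with a continuous unit normal
$n_S$, and the points $x\in M\cap S$ for which $n_S(x)\in N_E(x)$. Let $G_k$ be the
set of $x\in M\cap S$ such that the open ball of radius $1/k$ centered at
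$x-n_S(x)/k$ does not meet $M$. This set is closed in $S$.

1. \emph{Almost all of the points considered lie in $\bigcup_kG_k$.} Suppose that
those which do not form a set $Y$ of positive measure. Choose a good point
$0\in Y$ at which $S$ is tangent to $T$ and
\[
 \Ha\big((M\setminus Y)\cap C_r\big)=o(r^2),
\]
and take $e_3=n_S(0)$. Let $q=0$, $\delta=\frac14$ and $a=\sigma_0/r$. By Lemma
\ref{l:flat}, the conditions (\ref{hyp}) hold for small $r$. Decreasing the absolute
constant $\sigma_0$ if necessary, we get $|w|\le2|H_j|+a$ from (\ref{w}). Then
(\ref{abp}) gives
\[
 \frac{\pi r^2}4\le5|K_j'|+\frac{2r^2}{\sigma_0^2}\int_{C_r}H_j^2\,d\mu_j .
\]
The upper limit of the last term is $O(r^4)$. Thus $|K'_j|\ge r^2/10$ for small $r$
and large $j$.

Let $K$ be the set of subsequential limits of points of $K_j$. It is a compact
subset of $M\cap C_r$, and every neighborhood of it contains $K_j$ for large $j$.
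Its projection therefore has area at least $r^2/10$, and so $\Ha(K\cap Y)>0$ when
$r$ is small.

Choose $p\in K\cap Y$ at which $M\cap S$ has density one in $S$. Passing to the
limit in the definition of $K_j$, we see that $p$ minimizes some $\phi_\xi$ over
$M\cap C_r$. Hence a small open ball below the paraboloid
$\{\phi_\xi=\phi_\xi(p)\}$ has $p$ on its boundary and does not meet $M$. This ball
must be tangent to $S$ at $p$, since otherwise $S\setminus M$ would have positive
density at $p$. Its outer normal at $p$ points upward, and so does $n_S(p)$.
Therefore $p\in G_k$ for some $k$, which contradicts $p\in Y$.

2. \emph{Conclusion.} Almost every point of $G_k$ is a good point at which $G_k$ has
density one in $S$, $T$ is tangent to $S$, and $\bh$ is the mean curvature vector of
$S$. At such a point write $S$ as the graph of $g=q+o(|y|^2)$, where $q$ is a
quadratic form. Then $h_q=\bh(0)\cdot e_3$. For each $y\in\overline D_r$ there is
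$y'$ such that
\[
 (y',g(y'))\in G_k,\qquad |y-y'|=o(r),
\]
uniformly in $y$. Since $G_k\subset M$, the choice $y=\xi$ gives
$\inf_{M\cap C_r}\phi_\xi\le o(r^2)$.

For small $r$, the ball associated with $(y',g(y'))$ contains the part of
$\overline C_r$ below a graph that agrees with $g$ to first order at $y'$ and has
second derivatives bounded in terms of $k$. Hence every $(y,z)\in M\cap\overline C_r$
satisfies
\[
 z\ge g(y)-C_k|y-y'|^2\ge q(y)-o(r^2).
\]
These two estimates imply (\ref{hyp}).
\end{proof}

We can now state the constraint that embeddedness imposes on the sheet next to the
bulk.

\begin{lemma}\label{l:skin}
For a.e.\ $x\in M$, every $n\in N_E(x)$ and every $\ep>0$, the following holds for
all small $r$. For large $j$ there are compact sets
$K_j\subset\Sigma_j\cap B_r(x)$ on which $|\nu_j-n|\le\ep$, and such that
\begin{equation}\label{skin}
 |\mu_j(K_j)-\pi r^2|\le\ep r^2,\qquad
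 \int_{K_j}\big(H_j-\bh(x)\cdot n\big)\,d\mu_j\le\ep r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $q$ from Lemma \ref{l:touch}, fix $a\ge1$ and $\delta$, and let $K_j$ be the
contact sets of Lemma \ref{l:abp}. Now $\sigma\to0$ as $r\to0$. For small $r$ and
large $j$, Lemmas \ref{l:flat} and \ref{l:abp} give $K_j\subset B_r(x)$ and
$|\nu_j-n|\le\ep$ on $K_j$. Since $x$ is good, we also have
\[
 \int_{C_r}(1+H_j^2)\,d\mu_j\le C_1r^2,\qquad
 \int_{K_j'}(|w|+w^2)\,dy\le C_1r^2,
\]
where the second estimate follows from the first and (\ref{w}). The constant $C_1$
depends on $x$, but not on $a$ or $\delta$. Expanding the square in (\ref{abp})
gives
\[
 \pi(1-4\delta)r^2\le|K_j'|+\frac1a\int_{K_j'}w\,dy+\frac{C_1r^2}{4a^2}.
\]
By injectivity of the projection we may compute areas on $K_j'$, and
$|K_j'|\le\pi r^2$. It follows that
\[
 0\le\pi r^2-|K_j'|\le\Big(4\pi\delta+\frac{2C_1}a\Big)r^2,\qquad
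 -\int_{K_j'}w\,dy\le\Big(4\pi\delta a+\frac{C_1}{4a}\Big)r^2 .
\]
On $K_j$ we have $d\mu_j=(1+O(\sigma^2))\,dy$, and so by (\ref{w})
\[
 \int_{K_j}(H_j-h_q)\,d\mu_j=-\int_{K'_j}w\,dy+o(r^2).
\]
We obtain (\ref{skin}) by choosing $a$ large, then $\delta$ small, and then $r$
small.
\end{proof}

\subsubsection{Limiting behavior of the energy}

\begin{theorem}\label{t:low}
If $\Omega_j\to(\mu,E)$ and $\liminf_j\F[\Omega_j]<\infty$, then
\[
 \liminf_{j\to\infty}\F[\Omega_j]\ge\int_Mf\,d\Ha .
\]
\end{theorem}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which
$H_j^2\mu_j\wto\kappa$ and $\Phi(H_j)\mu_j\wto\Lambda$. The measure $\Lambda$ is
nonnegative, and $\Lambda(\R^3)=\lim_j\F[\Omega_j]$. It suffices to show that its
density with respect to $\Ha\res M$ is at least $f$ a.e. We fix a good point $x$ at
which this density exists and at which Lemma \ref{l:skin} holds, both for the sets
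$\Omega_j$ and for their exteriors. We may assume $d(|\bh(x)|)\le0$. We use only
radii $r$ for which the sphere $\partial B_r(x)$ is a null set for $\mu$, $\kappa$
and $\Lambda$.

1. \emph{An affine minorant.} Let $e$ be a unit normal at $x$, and let $s\ge0$ be a
minimizer in (\ref{Psi}) for $h=|\bh(x)|$. We write $\Psi$ for $\Psi(|\bh(x)|)$. For
$n=\pm e$ put
\[
 h_n=\bh(x)\cdot n,\qquad\lambda_n=\Phi'(h_n+s),\qquad
 a_n=\Phi(h_n+s)-\lambda_ns .
\]
The minimality of $s$ gives $\lambda_{-e}=-\lambda_e$, and hence $a_e+a_{-e}=\Psi$.
Since $s\ge0$, we also have
\begin{equation}\label{sign}
 \lambda_n\ge\Phi'(h_n).
\end{equation}
The function $L_n(t)=a_n+\lambda_n(t-h_n)$ is the tangent line of $\Phi$ at
$h_n+s$. For every unit vector $\nu$, therefore,
\begin{equation}\label{L}
\begin{split}
 \Phi(H)\ge L(H,\nu)&:=\sum_{n=\pm e}\frac{1+\nu\cdot n}2\,L_n(H)\\
 &=\frac\Psi2+\frac{a_e-a_{-e}}2\,\nu\cdot e+\lambda_e\,(H\nu\cdot e-h_e).
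\end{split}
\end{equation}
The right side is a linear combination of $1$, $\nu$ and $H\nu$. Its integral thus
passes to the limit by (B1) and (B4). The last term in (\ref{L}) contributes
$o(r^2)$, since $x$ is a Lebesgue point of $\bh$. Using (\ref{nuE}) for the middle
term, we find
\begin{equation}\label{part1}
 \lim_{r\to0}\lim_{j\to\infty}\frac1{\pi r^2}\int_{B_r(x)}L(H_j,\nu_j)\,d\mu_j
 =\frac{\theta(x)}2\Psi+\sum_{n\in N_E(x)}\Big(a_n-\frac\Psi2\Big).
\end{equation}

2. \emph{The gain on the contact sets.} Let $0<\ep<1$. For $n\in N_E(x)$ let $K_j^n$
be the set given by Lemma \ref{l:skin}. If there are two such sets, they are
disjoint, because their normals are close to opposite vectors. On $K_j^n$ we have
\[
 |L(H_j,\nu_j)-L_n(H_j)|\le C\ep(1+|H_j|).
\]
Using now the tangent line of $\Phi$ at $h_n$, we obtain on $K^n_j$
\[
\begin{split}
 \Phi(H_j)-L(H_j,\nu_j)\ge{}&\Phi(h_n)-a_n
 -\big(\lambda_n-\Phi'(h_n)\big)(H_j-h_n)\\
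 &-C\ep(1+|H_j|).
\end{split}
\]
By (\ref{sign}), the coefficient of $H_j-h_n$ is nonpositive. The one-sided estimate
in (\ref{skin}) is therefore the one we need, and for small $r$ and large $j$ it
gives
\begin{equation}\label{part2}
 \int_{K_j^n}\big(\Phi(H_j)-L(H_j,\nu_j)\big)\,d\mu_j
 \ge\pi r^2\big(\Phi(h_n)-a_n\big)-C\ep r^2 .
\end{equation}
Here $C$ depends only on $x$ and $\Phi$.

On the rest of $\Sigma_j\cap B_r(x)$ the integrand in (\ref{part2}) is nonnegative.
Adding (\ref{part1}) and (\ref{part2}), and letting $\ep\to0$, we arrive at
\[
 \lim_{r\to0}\frac{\Lambda(B_r(x))}{\pi r^2}
 \ge\frac{\theta(x)}2\Psi+\sum_{n\in N_E(x)}\Big(\Phi(h_n)-\frac\Psi2\Big)=f(x).
 \qedhere
\]
\end{proof}

Theorems \ref{t:up} and \ref{t:low} together prove Theorem \ref{t:main}.

\subsection{Vesicles of small volume}

Let $m_c(A,v)$ be the infimum of (\ref{helf}) over all bounded $\Omega\in\mathcal A$
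of volume $v$ whose boundary is connected, has area $A$, and has any genus.

\begin{theorem}\label{t:onion}
For every $c<0$ and $A>0$,
\[
 \lim_{v\to0}m_c(A,v)=\min_{k=1,2,\dots}\Big(32\pi k+\frac{c^2A}{k}\Big).
\]
\end{theorem}

\begin{proof}
If $E=\emptyset$, then $N_{E^c}$ has two elements, and the second line of (\ref{f})
gives $f=\theta|\bh|^2+2c^2$.

1. \emph{Upper bound.} Let $\mu$ be a round sphere of area $A/2k$, taken with
multiplicity $2k$. The pair $(\mu,\emptyset)$ is regular, being the limit of sets
bounded by $2k$ concentric spheres, and
\[
 \int_Mf\,d\Ha=32\pi k+\frac{c^2A}k .
\]
Fix $\ep>0$ and carry out the construction of Theorem \ref{t:up}, keeping aside two
cylinders of area $O(\ep)$. The construction joins the faces of each of the $k-1$
thin layers outside $\Omega_j$. In the first reserved cylinder we perforate, in the
same way and with $s=1$, the $k$ layers inside $\Omega_j$. This costs energy
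$O(\ep)$ and makes the boundary connected. With $\ep$ fixed, all layers become
infinitely thin as $j\to\infty$ and $\ell\to0$, so the volume tends to zero. The
area is $A+O(\ep)$.

In the second reserved cylinder, push the outermost sphere outward by $t\varphi$,
where $\varphi\ge0$ is a fixed bump function and $0\le t\le t_0$. If
$t_0=t_0(\ep)$ is small, the area and the energy change by at most $\ep$. The ratio
$|\Omega|/\Ha(\partial\Omega)^{3/2}$ depends continuously on $t$. It is arbitrarily
small at $t=0$, and at $t=t_0$ it is bounded below independently of $j$ and $\ell$.
So for every small $v$ we can make this ratio equal to $v/A^{3/2}$. A dilation by a
factor $1+O(\ep)$ then gives area $A$ and volume $v$, and it changes the energy by
$O(\ep)$. Hence
\[
 \limsup_{v\to0}m_c(A,v)\le32\pi k+\frac{c^2A}k .
\]

2. \emph{Lower bound.} Let $\Omega_j$ be admissible sets with bounded energy and
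volumes tending to zero. By the diameter bound in (B2), after translations a
subsequence converges to a pair $(\mu,\emptyset)$ with $\mu(\R^3)=A$. By (B1) and
(B4), the multiplicity is essentially bounded and even. Let $2k$ be its essential
supremum. Then $\int|\bh|^2d\mu\ge32\pi k$ by (B1), and $\Ha(M)\ge A/2k$. Theorem
\ref{t:low} shows that the lower limit of the energies is at least
\[
 \int|\bh|^2d\mu+2c^2\Ha(M)\ge32\pi k+\frac{c^2A}k .\qedhere
\]
\end{proof}

\begin{remark}
{\em The direct extension of $\F$ to oriented varifolds assigns the density
$\Phi(h)$ or $\Phi(-h)$ to each sheet, according to its orientation. On a sphere
of multiplicity four with $E=\emptyset$, this agrees with (\ref{f}) only if
$\Psi(h)=\Phi(h)+\Phi(-h)$, that is, only if $d(h)=0$. Since the radius is
arbitrary, the direct extension coincides with the envelope on all regular pairs
if and only if $\Phi$ is even.

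For the energy (\ref{helf}), the direct extension assigns the value $32\pi k+c^2A$
to the sphere of multiplicity $2k$ and total area $A$, and so it always prefers
$k=1$. According to Theorem \ref{t:onion}, a stack of $2k$ spheres is optimal when
$32\pi k(k-1)\le c^2A\le32\pi k(k+1)$. For large area the limiting energy is
asymptotic to $8|c|\sqrt{2\pi A}$, rather than to $c^2A$.}
\end{remark}

\end{document}
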